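\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\textbf{Proof:}\ }
\newcommand{\qed}{\hfill$\blacksquare$\par\smallskip}

\begin{document}

\title{The Isotope Effect and the Sharp Threshold of\\ Quantum Stabilization for Euclidean Gibbs States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study ferroelectric quantum anharmonic crystals with an even one-site potential $V$ such that $V'$ is convex on $[0,\infty)$. We prove the isotope effect: at every temperature and for arbitrary nonnegative couplings, the polarization and the zero-field static susceptibility are nondecreasing in the mass of each single particle. Hence there is a critical mass at every temperature, and a quantum crystal is never more ordered than the classical one. For polynomial potentials and nearest neighbour interaction in any dimension $d\geq2$, we identify the exact threshold of quantum stabilization as the critical mass $m_*$ of the ground state. Below $m_*$ the tempered Euclidean Gibbs measure is unique at all temperatures, and above $m_*$ it is non-unique at all sufficiently low ones. For the quartic double well and all masses above an explicit bound, we show that there is a single Curie temperature. It increases with the mass and lies within $O(1/m)$ of the classical one.

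\medskip\noindent MATHEMATICS SUBJECT CLASSIFICATION (2020): Primary: 82B10; Secondary: 82B26, 60E15

\medskip\noindent KEY WORDS AND PHRASES: quantum anharmonic crystals; Euclidean Gibbs states; isotope effect; quantum stabilization; correlation inequalities; integration by parts
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{I. Background, methods and purposes}\quad The equilibrium states of a quantum anharmonic crystal can be described by Gibbs measures on a lattice of temperature loops. Albeverio, Kondratiev, Pasurek and R\"ockner [AKPR05] proved in great generality that the set $\mathcal G_t$ of tempered Euclidean Gibbs measures is nonempty and compact. The physical question behind this construction is how $\mathcal G_t$ depends on the mass $m$ of the particles. Replacing protons by deuterons raises the Curie temperature of a hydrogen-bonded ferroelectric, which is called the \emph{isotope effect}. A crystal of sufficiently light particles does not order at any temperature, which is called \emph{quantum stabilization} [SBS76].

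The rigorous theory of these effects (see [AKPR05, Subsect.\,2.6], [KKK08], [AKKR09]) consists of sufficient conditions. It gives uniqueness at all temperatures if $m$ is small, and a phase transition if $m$ is large. It does not say whether the two regimes are separated by one critical mass, nor what that mass is. It does not even exclude that making the particles heavier destroys the order. We settle these questions for scalar ferroelectric crystals.

The difficulty is that the mass multiplies the kinetic action $\frac12\int\dot\omega^2d\tau$. After discretization of time this is a ferromagnetic coupling, which favours order, plus a confining one-site term, which opposes it. Both diverge in the continuum limit, and the Griffiths inequalities do not decide between them.

Our main observation is that each single increment of a loop is \emph{odd} under a suitable reflection of the temperature circle, whereas the time average of the loop is \emph{even} under all reflections. The even and odd parts of the loops form two ferromagnets which repel each other, and this determines the sign of the mass derivative. An integration by parts in the odd variable then bounds that derivative from above, uniformly through the critical point. To find the threshold of quantum stabilization we also have to show that order in the ground state survives at small positive temperature, however close the mass is to the critical one. This takes a separate, non-perturbative argument.

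\medskip
\noindent\textbf{II. Structure and contents of the paper}\quad \emph{Section 2} introduces the model, states Main Theorems I--III and compares them with earlier work. \emph{Section 3} prepares the correlation inequalities. \emph{Section 4} proves the isotope effect and constructs the critical mass. \emph{Section 5} identifies the threshold of quantum stabilization. \emph{Section 6} treats the Curie temperature.

\section{Ferroelectric quantum crystals}

\subsection{The model}

For a finite set $\Lambda$ consider, in $L^2(\R^\Lambda)$, the Hamiltonian
\begin{equation}
H_\Lambda=-\sum_{k\in\Lambda}\frac1{2m_k}\frac{\partial^2}{\partial q_k^2}+U_\Lambda(q),\qquad
U_\Lambda(q)=\sum_{k\in\Lambda}\big[V_k(q_k)-h_kq_k\big]-\frac12\sum_{k,j\in\Lambda}J_{kj}q_kq_j. \tag{2.1}
\end{equation}
Here $m_k>0$ are the reduced masses. Unless stated otherwise, the following conditions are in force.

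\head{Assumption (J):} \emph{$J_{kj}=J_{jk}\geq0$, $J_{kk}=0$ and $h_k\geq0$.}

\head{Assumption (V):} \emph{Each $V_k\in C^2(\R)$ is even, $V_k'$ is convex on $[0,\infty)$, and $V_k(q)\geq K^{-1}|q|^P-K$ for some $P>2$ and $K>0$.}

\medskip
This is the class of Ellis, Monroe and Newman [EMN76]. It contains the polynomials
\begin{equation}
V(q)=\sum_{l=1}^{r}b_lq^{2l},\qquad r\geq2,\quad b_1\in\R,\quad b_2,\dots,b_{r-1}\geq0,\quad b_r>0, \tag{2.2}
\end{equation}
and so allows double wells of any depth.

The model on $\Z^d$ is called \emph{homogeneous} if $m_k=m$, $V_k=V$, $h_k=h$, and $J$ is translation invariant and of finite range. We then put $\hat J=\sum_jJ_{0j}$. It is a \emph{nearest neighbour} model if $J_{kj}=J>0$ for $|k-j|=1$ and $J_{kj}=0$ otherwise. After a quadratic term is moved into $V$, the latter is the interaction of Model I in [AKPR05].

\subsection{Euclidean Gibbs measures and the order parameter}

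Let $S_\beta$ be the circle of length $\beta=1/T$. The Feynman--Kac formula associates with $e^{-\beta H_\Lambda}$ a probability measure on $C(S_\beta)^\Lambda$. It is obtained by weighting independent Brownian loops $\omega_k$, of variance $1/m_k$ per unit time and with Lebesgue distributed base points, by $\exp\{-\int_{S_\beta}U_\Lambda(\omega(\tau))d\tau\}$. We write $\av{\cdot}$ for its expectation, adding parameters as needed. For a function $f(q)$, the expectation of $f(\omega(\tau))$ equals the thermal expectation $\av{f(q)}$. The \emph{centroid} of the loop $\omega_k$ is
\[
c_k=\frac1\beta\int_{S_\beta}\omega_k(\tau)\,d\tau .
\]
The local polarization is $\av{q_k}=\av{c_k}$. At $h=0$ the static susceptibility is
\[
\chi_{kj}=\partial\av{q_k}/\partial h_j=\beta\av{c_kc_j}.
\]

We allow two limiting cases. The value $\beta=\infty$ refers to the unique ground state of $H_\Lambda$. The value $m=\infty$ refers to the classical measure proportional to $e^{-\beta U_\Lambda(q)}dq$, with $c_k=q_k$.

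For a homogeneous model with $h=0$ and $\beta<\infty$, the set $\mathcal G_t(\beta,m)$ is defined as in [AKPR05, Subsect.\,2.2]. Its elements are the probability measures on $C(S_\beta)^{\Z^d}$ which solve the DLR equations and for which $\sum_ke^{-\delta|k|}\|\omega_k\|^2_{L^2}<\infty$ almost surely for each $\delta>0$. The \emph{spontaneous polarization} is
\begin{equation}
M(\beta,m)=\lim_{h\searrow0}M(\beta,m,h),\qquad M(\beta,m,h)=\lim_{\Lambda\nearrow\Z^d}\av{q_0}_{\Lambda,\beta,m,h},\qquad 0<\beta\leq\infty. \tag{2.3}
\end{equation}
Both limits are monotone (Lemma 3.1). For $\beta<\infty$, the set $\mathcal G_t(\beta,m)$ is a singleton if and only if $M(\beta,m)=0$ (Lemma 4.3).

\subsection{Formulation of the main results}

\head{Main Theorem I} (Isotope Effect).

\textbf{(i)} \emph{Assume} (J) \emph{and} (V)\emph{, let $\beta<\infty$, and let $F$ be a polynomial in the centroids with nonnegative coefficients. Then $\av F$ is nondecreasing in each mass $m_j$, $j\in\Lambda$, and is bounded above by its classical value. In particular, this holds for $\av{q_k}$ and, at $h=0$, for $\chi_{kl}$. The ground state polarization $\av{q_k}_{\beta=\infty}$ is also nondecreasing in each mass.}

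\textbf{(ii)} \emph{The convexity condition is necessary in the following sense. Let $V$ be an even polynomial with positive leading coefficient such that $V'$ is not convex on $[0,\infty)$. Then there are $b,h,\beta>0$ such that, for one oscillator in the potential $V(q)+bq^2-hq$, the mean $\av q$ exceeds its classical value for all large $m$.}

\medskip
No spatial symmetry is assumed in (i), so it also covers partial or random isotope substitution.

\head{Corollary from Theorem I} (Critical Mass). \emph{For a homogeneous model and each $\beta\in(0,\infty]$ there is $m_c(\beta)\in[0,\infty]$ such that $M(\beta,m)=0$ for $m<m_c(\beta)$ and $M(\beta,m)>0$ for $m>m_c(\beta)$. If $\beta<\infty$, then $|\mathcal G_t(\beta,m)|=1$ in the first case and $|\mathcal G_t(\beta,m)|>1$ in the second. Moreover,}
\begin{equation}
m_*:=m_c(\infty)\leq m_c(2\beta)\leq m_c(\beta). \tag{2.4}
\end{equation}

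The mass $m_*$ is the quantum critical point of the crystal.

\head{Main Theorem II} (Sharp Threshold of Quantum Stabilization). \emph{Consider a homogeneous nearest neighbour model in dimension $d\geq2$ with a polynomial $V$ satisfying} (V)\emph{. For all but countably many $m>0$,}
\begin{equation}
\lim_{\beta\to\infty}M(\beta,m)=M(\infty,m). \tag{2.5}
\end{equation}
\emph{Furthermore, $\lim_{\beta\to\infty}m_c(\beta)=m_*$, and for every $m>0$:}
\begin{itemize}
\item[\textbf{(i)}] \emph{if $m<m_*$, then $|\mathcal G_t(\beta,m)|=1$ for all $\beta<\infty$;}
\item[\textbf{(ii)}] \emph{if $m>m_*$, then $|\mathcal G_t(\beta,m)|>1$ for all sufficiently large $\beta<\infty$.}
\end{itemize}

For the last theorem let $V(q)=\lambda q^4-aq^2$ with $\lambda,a>0$, and put
\begin{equation}
\beta_{cl}=\inf\{\beta:\ M(\beta,\infty)>0\},\qquad
m_0(\beta)=\max\Big\{\frac{(2a+\hat J)\beta^2}{8},\ \sqrt{\frac{3\lambda\beta^3}{8}},\ \frac{36\lambda\beta}{a}\Big\}. \tag{2.6}
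\end{equation}

\head{Main Theorem III} (Curie Temperature). \emph{Consider a homogeneous model with this potential, and suppose that $0<\beta_{cl}<\infty$. For every $m\geq m_0(4\beta_{cl})$ there is a number $\beta_c(m)$ such that $|\mathcal G_t(\beta,m)|=1$ for all $\beta<\beta_c(m)$ and $|\mathcal G_t(\beta,m)|>1$ for all finite $\beta>\beta_c(m)$. It is nonincreasing in $m$, and}
\begin{equation}
\beta_{cl}\leq\beta_c(m)\leq\beta_{cl}\Big(1+\frac{96\lambda\beta_{cl}}{am}\Big). \tag{2.7}
\end{equation}

The hypothesis on $\beta_{cl}$ says that the classical crystal has a phase transition. It is well known to hold for nearest neighbour models with $d\geq2$.

\subsection{Comments on Main Theorems I--III}

\subsubsection{Basic problems and known results}

\textbf{I. Quantum stabilization and phase transitions.} For the potentials (2.2), uniqueness at all temperatures for small $m$ was proved in [AKKR03] and extended in [KP07]. Phase transitions for large $m$ and $\beta$ are known from infrared estimates [DLP79] and from Peierls-type arguments (see the survey in [AKPR05]). The two kinds of conditions are compared in [KKK08]. For the nearest neighbour model they read $8dmJ\vartheta_*^2<1$ and $8dmJ\vartheta_*^2>\phi(d)$ respectively, where $\vartheta_*$ depends on $V$, $d\geq3$ and $\phi(d)>1$. They leave an interval of masses undecided.

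\textbf{II. The classical limit.} Convergence of the local Euclidean Gibbs measures as $m\to\infty$ is known [AKK99]. It does not order the quantum and classical transition temperatures.

\textbf{III. Dependence on the temperature.} A change of $\beta$ changes the circle $S_\beta$, so that the existence of a single transition temperature does not follow from the Griffiths inequalities. For the quantum Ising model with $d>4$ and small transverse field, monotonicity of the susceptibility in $\beta$ near the critical point is proved in [KS25].

\subsubsection{Comparison with previous results}

Theorems I and II close the gap described in Item I. Combined with [AKKR03, KP07], Theorem II gives $m_*>0$ for the potentials (2.2). Theorem III gives $m_*<\infty$ for the quartic double well, and its proof does not use reflection positivity.

Several ingredients are due to others.
\begin{itemize}
\item The inequality (3.5) between sum and difference variables goes back to [Le74, EMN76]. Forming these variables from a system and its mirror image is an idea of van Beijeren [vB75] and of Messager and Miracle-Sol\'e [MM77]. The proof of Lemma 3.2 through the FKG property of absolute values follows a known pattern, cf.\ [Ch98, LO24]. What is new in Theorem I is the application to the kinetic action, with a different mirror for each of its terms.
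\item Proposition 4.1 compares a system with a double cover. For Ising spins, Watanabe [Wa26, Theorem 6.9] has proved that the magnetization increases under every finite cover. We give a short proof of the case needed here, valid for all potentials in (V).
\item The convergence $m_c(\beta)\to m_*$ is a quantum counterpart of the slab percolation theorems for the classical Ising and $\varphi^4$ models [Bo05, GPPS25]. Our proof uses no percolation representation. It combines Lebowitz's argument on coexisting phases [Le77], applied to the mass by means of the virial theorem, with Gaussian domination [FSS76], chessboard estimates [FILS78] and a block Peierls argument in the spirit of [GJS75].
\end{itemize}

We do not decide what happens exactly at $m=m_c(\beta)$, and we do not prove strict monotonicity. The existence of a single Curie temperature for masses between $m_*$ and $m_0(4\beta_{cl})$ also remains open.

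\section{Correlation inequalities}

\subsection{Discretization of the temperature circle}

Let $N\geq4$ be even and $\varepsilon=\beta/N$. On configurations $x=(x_{k,s})$, $k\in\Lambda$, $s\in\Z/N\Z$, consider the probability measure proportional to $e^{-S(x)}dx$, where
\begin{equation}
S(x)=\sum_{k,s}\frac{m_k}{2\varepsilon}(x_{k,s+1}-x_{k,s})^2+\varepsilon\sum_sU_\Lambda(x_{\cdot,s}). \tag{3.1}
\end{equation}
The centroids are now $c_k=N^{-1}\sum_sx_{k,s}$. This measure is the law of $(\omega(s\varepsilon))_s$ when the Feynman--Kac integral is replaced by its Riemann sum.

Write $\omega_k=c_k+m_k^{-1/2}\eta_k$, where $\eta_k$ is a standard Brownian loop with time average zero. Since $U_\Lambda(q)\geq|q|^2-C$, dominated convergence applies as $N\to\infty$. Thus expectations of polynomials in the centroids, and of piecewise continuous polynomially bounded functions of one time slice, converge to their continuum values. For the same reason they converge to the classical values when all masses tend to infinity, both at fixed $N$ and in the continuum. Finally, expectations of such functions of one time slice converge to the ground state values as $\beta\to\infty$, by the eigenfunction expansion. None of this uses the signs of $J$ and $h$. We prove inequalities at fixed $N$ and pass to these limits without further comment.

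\subsection{The inequalities of Griffiths, Ginibre and Lebowitz}

Let $\mathcal F$ be the set of polynomially bounded functions on $\R$ which are even or odd, and are nonnegative and nondecreasing on $[0,\infty)$. Let $\mathcal P$ be the set of finite products of functions $f(x_i)$ with $f\in\mathcal F$. Consider a probability measure proportional to
\[
\exp\Big\{\sum_{i,j}K_{ij}x_ix_j+\sum_ig_ix_i\Big\}\prod_i\nu_i(dx_i),
\]
where the index set is finite and the $\nu_i$ are even measures decaying faster than any Gaussian. Let $\av\cdot'$ refer to a second such measure, with the same $\nu_i$ and with coefficients $K',g'$.

\head{Lemma 3.1} ([Gi70, Le77]). \emph{Suppose that $|K'_{ij}|\leq K_{ij}$ for $i\neq j$, $K'_{ii}\leq K_{ii}$, and $|g'_i|\leq g_i$. Then for $F,G\in\mathcal P$}
\begin{equation}
\av F\geq0,\qquad\av{FG}\geq\av F\av G,\qquad\av F\geq\av F'. \tag{3.2}
\end{equation}
\emph{If all factors of $G$ are bounded by $1$ in absolute value, then}
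\begin{equation}
\av F-\av F'\geq\big|\av{FG}\av G'-\av{FG}'\av G\big|. \tag{3.3}
\end{equation}

\pf The inequalities (3.2) are the standard ones. We recall the proof of (3.3). Absorbing $K'_{ii}$ into $\nu_i$, we may assume $K'_{ii}=0$. Take independent samples $x,x'$ of the two measures and write $x=t+u$, $x'=t-u$.

Call a function of $(t_i,u_i)$ admissible if it is even or odd in each variable and is nonnegative for $t_i,u_i\geq0$. Products of admissible functions are admissible, and they have nonnegative integrals against $\nu_i\otimes\nu_i$. For $f\in\mathcal F$ the functions $f(x_i)\pm f(x_i')$ are admissible, and so are $1\pm f(x_i)f(x'_i)$ if $|f|\leq1$. By the identity
\[
2(ab\pm a'b')=(a+a')(b\pm b')+(a-a')(b\mp b'),
\]
both $F(x)-F(x')$ and $1\pm G(x)G(x')$ are polynomials with nonnegative coefficients in admissible functions. The same holds for the sum of the two exponents. Expanding the exponential, we find that $(F(x)-F(x'))(1\pm G(x)G(x'))$ has nonnegative expectation. This is (3.3). \qed

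\subsection{Two ferromagnets which repel each other}

\head{Lemma 3.2.} \emph{Let $I$ be finite, and let $(t,u)\in\R^I\times\R^I$ have a density proportional to}
\[
\exp\Big\{\sum_{i\neq j}\big(K_{ij}t_it_j+\tilde K_{ij}u_iu_j\big)+\sum_ig_it_i-\sum_iW_i(t_i,u_i)\Big\},\qquad K_{ij},\tilde K_{ij},g_i\geq0 .
\]
\emph{Suppose that each $W_i\in C^2(\R^2)$ grows superquadratically, is even in each variable, and satisfies $\partial_t\partial_uW_i\geq0$ for $t,u\geq0$. Put $r_i=|t_i|$ and $\rho_i=|u_i|$. Let $F$ be a polynomial in $t$ with nonnegative coefficients. Then}
\begin{equation}
\Cov\big(F,\Phi(r,\rho)\big)\geq0 \tag{3.4}
\end{equation}
\emph{for each polynomially bounded $\Phi$ which is nondecreasing in $r$ and nonincreasing in $\rho$. For each monomial $G$ in $u$,}
\begin{equation}
\Cov(F,G)\leq0. \tag{3.5}
\end{equation}

\pf Given $(r,\rho)$, the signs of $t$ and the signs of $u$ form two independent Ising ferromagnets. The first has couplings $K_{ij}r_ir_j$ and fields $g_ir_i$, and the second has couplings $\tilde K_{ij}\rho_i\rho_j$. Let $Z_1(r)$ and $Z_2(\rho)$ be their partition functions. The density of $(r,\rho)$ is proportional to
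\[
Z_1(r)Z_2(\rho)\exp\Big\{-\sum_iW_i(r_i,\rho_i)\Big\}.
\]
By the Griffiths inequalities for Ising spins, the mixed second derivatives of $\log Z_1$ and $\log Z_2$ are nonnegative. With the hypothesis on $W_i$, this shows that the law of $(r,-\rho)$ satisfies the FKG lattice condition [FKG71].

By the Griffiths inequalities again, $E[F\,|\,r,\rho]$ is a nondecreasing function $f(r)$, and $E[G\,|\,r,\rho]$ is a nondecreasing function $g(\rho)$. We have $\Cov(F,\Phi)=\Cov(f,\Phi)$ and, by conditional independence, $\Cov(F,G)=\Cov(f,g)$. The FKG inequality gives both claims. \qed

We shall use the lemma with
\begin{equation}
W(t,u)=\varepsilon\big[V(t+u)+V(t-u)\big]+\alpha t^2+\alpha'u^2. \tag{3.6}
\end{equation}
Here $\partial_t\partial_uW=\varepsilon[V''(t+u)-V''(t-u)]$. This is nonnegative for $t,u\geq0$, because $V''$ is even and, by (V), nondecreasing on $[0,\infty)$.

\section{Folded loops and the isotope effect}

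\subsection{Proof of Main Theorem I}

\textbf{(i)} We fold the discrete circle by the reflection $s\mapsto1-s$. For $1\leq s\leq N/2$ put
\begin{equation}
t_{k,s}=\tfrac12(x_{k,s}+x_{k,1-s}),\qquad u_{k,s}=\tfrac12(x_{k,s}-x_{k,1-s}). \tag{4.1}
\end{equation}
The time bonds $\{0,1\}$ and $\{N/2,N/2+1\}$ cross the mirror, and all other bonds come in reflected pairs. Hence
\begin{align}
S={}&\sum_k\frac{m_k}{\varepsilon}\Big\{\sum_{s=1}^{N/2-1}\big[(t_{k,s+1}-t_{k,s})^2+(u_{k,s+1}-u_{k,s})^2\big]+2u_{k,1}^2+2u_{k,N/2}^2\Big\}\notag\\
&+\varepsilon\sum_{s=1}^{N/2}\sum_k\big[V_k(t_{k,s}+u_{k,s})+V_k(t_{k,s}-u_{k,s})-2h_kt_{k,s}\big]\notag\\
&-\varepsilon\sum_{s=1}^{N/2}\sum_{k,j}J_{kj}\big(t_{k,s}t_{j,s}+u_{k,s}u_{j,s}\big). \tag{4.2}
\end{align}
This is a measure as in Lemma 3.2, with one-site terms (3.6). The centroid $c_k$ is the average of the $t_{k,s}$, so $F$ is a polynomial in $t$ with nonnegative coefficients.

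Both $F$ and the measure are invariant under rotations of the circle. Therefore all $N$ increments of the loop at $j$ contribute equally to the mass derivative. Since $x_{j,1}-x_{j,0}=2u_{j,1}$, we obtain from (3.5)
\begin{equation}
\frac{\partial\av F}{\partial m_j}=-\frac1{2\varepsilon}\sum_{s}\Cov\big(F,(x_{j,s+1}-x_{j,s})^2\big)=-\frac{2N}{\varepsilon}\Cov(F,u_{j,1}^2)\geq0. \tag{4.3}
\end{equation}
The limits of Subsect.\,3.1 give all assertions of (i).

\textbf{(ii)} Choose $q_*>0$ with $V'''(q_*)<0$, and $b>0$ with $V''+2b\geq1$ on $\R$. Put $h=V'(q_*)+2bq_*>0$. Then $U(q)=V(q)+bq^2-hq$ is uniformly convex and has its minimum at $q_*$.

With $y=m^{-1/2}$, the centroid has a density proportional to
\[
p_y(c)=E\exp\Big\{-\int_{S_\beta}U(c+y\eta)\,d\tau\Big\},\qquad\text{where}\quad\int_{S_\beta}\eta\,d\tau=0,\quad E\int_{S_\beta}\eta^2d\tau=\frac{\beta^2}{12}.
\]
By Jensen's inequality the exponential is at most $e^{-\beta U(c)}$. So for $|y|\leq1$ each derivative of $p_y(c)$ in $y$ is bounded by a polynomial in $|c|$ times $e^{-\beta U(c)}$. At $y=0$ the first derivative vanishes and the second equals $-\frac{\beta^2}{12}U''(c)e^{-\beta U(c)}$. Thus
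\[
\av q_m=\av q_{m=\infty}-\frac{\beta^2}{24m}\Cov_{m=\infty}\big(q,U''(q)\big)+o(1/m).
\]
By Laplace's method, $\beta\Cov_{m=\infty}(q,U'')\to U'''(q_*)/U''(q_*)<0$ as $\beta\to\infty$. Any sufficiently large $\beta$ has the required property. \qed

\subsection{Halving the temperature}

\head{Proposition 4.1.} \emph{Under} (J) \emph{and} (V)\emph{, $\av{q_k}_\beta\leq\av{q_k}_{2\beta}\leq\av{q_k}_{\beta=\infty}$.}

\pf Let $x,x'$ be independent samples of (3.1), with times $s=1,\dots,N$, and write $x=t+u$, $x'=t-u$. The law of $(t,u)$ is as in Lemma 3.2.

Now join $x_{k,N}$ to $x'_{k,1}$ and $x'_{k,N}$ to $x_{k,1}$, instead of closing the two loops separately. This gives the discretized system at inverse temperature $2\beta$, with the same $\varepsilon$. Its centroid at $k$ is $F=N^{-1}\sum_st_{k,s}$. In the variables $(t,u)$, the only change is the sign of the couplings $u_{j,N}u_{j,1}$, $j\in\Lambda$. Call these the seam edges. Summation over the signs of $u$ gives
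\[
\av{c_k}_{2\beta}=\frac{E[F\,\Phi(\rho)]}{E[\Phi(\rho)]},\qquad\Phi(\rho)=\frac{Z_2^-(\rho)}{Z_2(\rho)},
\]
where $Z_2^-$ is the Ising partition function $Z_2$ with the seam couplings reversed.

For $\kappa\geq0$, $p=1-e^{-2\kappa}$ and $\sigma,\sigma'=\pm1$ we have $e^{\pm\kappa\sigma\sigma'}=e^\kappa(1-p+p\mathbf 1_{\sigma=\pm\sigma'})$. Expanding in this way, we see that $\Phi(\rho)$ is the probability, in the random-cluster measure belonging to $Z_2(\rho)$, that no open cycle contains an odd number of seam edges. This event is decreasing, and the random-cluster measure increases stochastically with the couplings [Gr06, Chapter 3]. So $\Phi$ is nonincreasing in $\rho$, and (3.4) gives $\av{c_k}_{2\beta}\geq E[F]=\av{c_k}_\beta$.

Let $N\to\infty$. Iterating along $2^i\beta\to\infty$ gives the second inequality. \qed

\subsection{A priori estimates and the critical mass}

From now on the model is homogeneous. Let $H_L$ be its Hamiltonian on the torus $\mathbb T_L=(\Z/L\Z)^d$, with $L$ larger than twice the range of $J$.

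\head{Lemma 4.2.} \emph{Fix $m$ and $\beta_0>0$. Then $\av{|q_k|^P}\leq C$, uniformly in $k$, $\beta\in[\beta_0,\infty]$, $h\in[0,1]$, and over all tori and all finite $\Lambda\subset\Z^d$.}

\pf By (3.2) it suffices to treat tori. Let $Y=(2K)^{-1}\sum_k|q_k|^P$. By (V), $H_L-Y$ is bounded below by a sum of independent harmonic oscillators minus $CL^d$. Hence $\Tr e^{-\beta(H_L-Y)}\leq e^{C\beta L^d}$ for $\beta\geq\beta_0$. A product trial vector gives $\Tr e^{-\beta H_L}\geq e^{-C\beta L^d}$. By Jensen's inequality for the loop measure, $e^{\beta\av Y}$ is at most the ratio of these traces. Translation invariance completes the proof. \qed

Let $Z_\Lambda(h)=\Tr e^{-\beta H_\Lambda}$, and let $\Psi(h)$ be the limit of $|\Lambda|^{-1}\log Z_\Lambda(h)$ along cubes. We use the following result of Kozitsky and Pasurek [KP07, Subsect.\,3.2, Corollary 3.11]: \emph{for a translation invariant scalar ferroelectric model the pressure $\Psi$ exists, and at each $h$ at which it is differentiable there is exactly one tempered Euclidean Gibbs measure.} In our case $\Psi$ is even, and by (3.2)
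\begin{equation}
0\leq\Psi(h)-\Psi(0)\leq\beta h\,M(\beta,m,h),\qquad h>0. \tag{4.4}
\end{equation}

\head{Lemma 4.3.} \emph{For $\beta<\infty$, $|\mathcal G_t(\beta,m)|=1$ if $M(\beta,m)=0$, and $|\mathcal G_t(\beta,m)|>1$ otherwise.}

\pf If $M(\beta,m)=0$, then $\Psi'(0)=0$ by (4.4), and the quoted result applies.

Otherwise choose $h_i\searrow0$ and $\Lambda_i\nearrow\Z^d$ with $\av{q_0}_{\Lambda_i,h_i}\to M(\beta,m)$. Extend the loop measures by zero outside $\Lambda_i$. They are tight. Indeed, the $L^2$-norms of the loops are tight by Lemma 4.2. On the set where the norms at $k$ and at the sites interacting with $k$ are at most $R\geq1$, the conditional law of $\omega_k$ has density at most $e^{CR^2}$ with respect to the law of an isolated oscillator.

The kernels of the local specification are jointly continuous in $h$ and in the finitely many boundary loops. So a limit point $\mu$ solves the DLR equations at $h=0$. By Lemma 4.2 it is tempered, and $\omega_0(0)$ has mean $M(\beta,m)>0$ under it. The image of $\mu$ under $\omega\mapsto-\omega$ is a second element of $\mathcal G_t$. \qed

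\head{Proof of the Corollary from Theorem I.} Theorem I and Proposition 4.1 pass to the limits (2.3). They give, for $m\leq m'\leq\infty$,
\begin{equation}
M(\beta,m)\leq M(\beta,m'),\qquad M(\beta,m)\leq M(2\beta,m)\leq M(\infty,m). \tag{4.5}
\end{equation}
The first inequality also holds at $\beta=\infty$ for finite masses. Put $m_c(\beta)=\inf\{m:M(\beta,m)>0\}$ and apply Lemma 4.3. \qed

\section{From the ground state to low temperatures}

In this section the hypotheses of Main Theorem II hold and $H_L$ is taken at $h=0$. We may take $P=\deg V\geq4$. We write $\mathcal E(H)$ for the lowest eigenvalue of $H$.

\subsection{Suppressing the local order costs energy}

The limit $e(m)=\lim_LL^{-d}\mathcal E(H_L)$ exists. Indeed, ground state energies of boxes are subadditive, as product trial vectors show. They differ from those of tori by $O(L^{d-1})$, by the variational principle and Lemma 4.2. The function $e$ is concave in $1/m$. We call $m$ \emph{regular} if $e$ is differentiable at $m$. All but countably many masses are regular.

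For $n\in\mathbb N$ define the local average and its total square by
\begin{equation}
(Aq)_k=n^{-d}\sum_{j\in k+\{0,\dots,n-1\}^d}q_j,\qquad Q=\sum_{k\in\mathbb T_L}(Aq)_k^2. \tag{5.1}
\end{equation}

\head{Proposition 5.1.} \emph{Let $m$ be regular, let $0<\delta<M:=M(\infty,m)$, and fix $n$. There is $\gamma\in(0,1]$ such that for all large $L$}
\begin{equation}
\mathcal E(H_L+\gamma Q)\geq\mathcal E(H_L)+\gamma\delta^2L^d. \tag{5.2}
\end{equation}

\pf Let $\av\cdot'$ be the ground state of $H_L+\gamma Q$, and let $\av\cdot$ be that of $H_L-\gamma Q-\gamma\sum_kq_k$. Both are translation invariant. Since $Q$ has nonnegative coefficients, Lemma 3.1 applies to this pair. By the variational principle,
\[
\mathcal E(H_L+\gamma Q)-\mathcal E(H_L)\geq\gamma\av Q'.
\]
If the assertion fails, we can therefore find a sequence of pairs $(\gamma,L)$, with $\gamma\to0$ and $L\to\infty$ as fast as we like, along which
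\begin{equation}
\av{(Aq)_0^2}'<\delta^2,\qquad\liminf\av{q_0}\geq M. \tag{5.3}
\end{equation}
The second property follows from (3.2) and (2.3). All limits below are taken along this sequence. Put $\Delta(F)=\av F-\av F'$, and call $F$ \emph{negligible} if $\Delta(F)\to0$. We shall show that $q_0q_k$ is negligible for each fixed $k$. Since $\av{q_0q_k}\geq\av{q_0}^2$, this gives $\liminf\av{q_0q_k}'\geq M^2$, which contradicts (5.3).

\smallskip
\textbf{Step 1: the kinetic energy.} In both states the energy per site is bounded above, so the kinetic energy per site $\kappa$ and the $P$-th moment of $q_0$ are bounded. The perturbations thus contribute $O(\gamma)$ per site. Put $Y=\frac J2\sum_{|j|=1}q_0q_j$. Then, in both states,
\begin{equation}
\kappa+\av{V(q_0)}-\av Y\to e(m),\qquad2\kappa-\av{q_0V'(q_0)}+2\av Y\to0. \tag{5.4}
\end{equation}
The second relation is the virial theorem, that is, stationarity of the ground state energy under dilations of the wave function.

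Use either state as a trial state for another mass $\tilde m$. Every limit point $\bar\kappa$ of $\kappa$ then satisfies
\[
e(\tilde m)\leq e(m)+(m/\tilde m-1)\bar\kappa\qquad\text{for all }\tilde m>0.
\]
As $m$ is regular, this determines $\bar\kappa$. So $\kappa$ has the same limit in the two states. By (5.4), $V(q_0)-Y$ and $w(q_0)$ are negligible, where
\[
w(q)=\tfrac12qV'(q)-V(q)+V(0).
\]

\textbf{Step 2: one site and one bond.} The function $w$ is an even polynomial of degree $P$ with $w(0)=0$ and $w''=\frac12qV'''\geq0$. In particular $w'>0$ on $(0,\infty)$.

Let $f$ be even and locally Lipschitz, with $|f'(q)|\leq C(1+|q|^{P-1})$. For $\eta>0$ put $f_\eta(q)=f(\max\{|q|,\eta\})-f(\eta)$. There is $C_\eta$ such that $C_\eta w\pm f_\eta\in\mathcal F$, so (3.2) gives
\[
|\Delta(f_\eta(q_0))|\leq C_\eta\Delta(w(q_0))\to0.
\]
As $\eta\to0$, $f-f_\eta$ tends uniformly to a constant. Hence $f(q_0)$ is negligible.

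Taking $f=V$, we find that $Y$ is negligible. Each $\Delta(q_0q_j)$ is nonnegative, so $q_0q_j$ is negligible for $|j|=1$.

Let $\sigma_k=\operatorname{sgn}q_k$ and $q_k^{R}=\sigma_k\min\{|q_k|,R\}$ for $R>0$. Both $q^R$ and $q-q^R$ belong to $\mathcal F$, so $0\leq\Delta(q_0^Rq_j^R)\leq\Delta(q_0q_j)$. In a state with wave function $\psi$, the density of $q_0$ is bounded by $2\|\partial\psi/\partial q_0\|$. By Step 1, $\sigma_0$ therefore differs from $q_0^R/R$ with probability at most $CR$ in both states. Letting $R\to0$, we see that $\sigma_0\sigma_j$ is negligible for $|j|=1$.

\smallskip
\textbf{Step 3: propagation.} The expression on the right of (3.3) equals $|\Delta(FG)\av G-\av{FG}\Delta(G)|$. This gives the following rule for $F,G\in\mathcal P$ with bounded factors:
\begin{center}
\emph{if $F$ and $G$ are negligible and $\liminf\av G>0$, then $FG$ is negligible.}
\end{center}
By (5.3) and the moment bound, $\liminf\av{q_0^R}\geq M/2$ for all large $R$. Also $\av{\sigma_0}\geq\av{q_0^R}/R$, because a sign has nonnegative conditional mean given all absolute values. By (3.2), every product $G$ of such variables has $\liminf\av G>0$.

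Apply the rule to $F=\sigma_0\sigma_j$ and $G=\sigma_j\sigma_k$ with $|j-k|=1$. By induction along a path, $\sigma_0\sigma_k$ is negligible for each $k$. Next take $F=\min\{|q_0|,R\}$, which is negligible by Step 2, and $G=\sigma_0\sigma_k$. It follows that $q_0^R\sigma_k$ is negligible. Finally take $F=\min\{|q_k|,R\}$ and $G=q_0^R\sigma_k$. It follows that $q_0^Rq_k^R$ is negligible. The fourth moments are bounded, so we may let $R\to\infty$. \qed

\subsection{Block averages at low temperature}

Let $L$ be even, and let $\mathbb P$ and $\av\cdot$ refer to the loop measure of $H_L$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $\mathcal H=l^2(\mathbb T_L)\otimes L^2(S_\beta)$. Let $D$ be the operator of the quadratic form
\[
(f,Df)=\int_{S_\beta}\Big[m\sum_k\dot f_k^2+J\sum_{\langle k,j\rangle}(f_k-f_j)^2\Big]d\tau,
\]
where $\langle k,j\rangle$ runs over the unordered pairs of neighbours. Its normalized eigenfunctions are the plane waves $e_{p,\nu}$, with eigenvalues
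\[
m\nu^2+E_p,\qquad E_p=2J\sum_{i=1}^d(1-\cos p_i),\qquad p\in\tfrac{2\pi}{L}\mathbb T_L,\quad\nu\in\tfrac{2\pi}\beta\Z .
\]

We use two standard consequences of reflection positivity. Both hold for the measure (3.1), which is a nearest neighbour ferromagnet on an even torus of dimension $d+1$, and both pass to the limit $N\to\infty$.

\emph{Gaussian domination} [FSS76]: if $f\in\mathcal H$ is orthogonal to the constants, then
\begin{equation}
\av{e^{(f,\omega)}}\leq e^{\frac12(f,D^{-1}f)}. \tag{5.5}
\end{equation}

\emph{Chessboard estimate} [FILS78]: let $L/\ell$ be an even integer, divide $\mathbb T_L$ into cubic blocks $B$ of side $\ell$, and put $c_B=\ell^{-d}\sum_{k\in B}c_k$. Then, for distinct blocks $B_1,\dots,B_r$,
\begin{equation}
\mathbb P\big(|c_{B_i}|\leq\delta\text{ for }i=1,\dots,r\big)\leq\mathbb P\big(|c_B|\leq\delta\text{ for all }B\big)^{r(\ell/L)^d}. \tag{5.6}
\end{equation}

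\head{Lemma 5.2.} \emph{Let $\mathcal R$ be a bounded operator from $\mathcal H$ to a separable Hilbert space which annihilates the constants. Put $\Gamma=\mathcal RD^{-1}\mathcal R^*$. If $\alpha>0$ and $4\alpha\|\Gamma\|\leq1$, then $\av{e^{\alpha\|\mathcal R\omega\|^2}}\leq e^{2\alpha\Tr\Gamma}$.}

\pf By monotone convergence we may assume that the target space has finite dimension. For a standard Gaussian vector $\xi$ in it, $e^{\alpha\|\mathcal R\omega\|^2}=E_\xi e^{\sqrt{2\alpha}(\mathcal R^*\xi,\omega)}$. By (5.5) the expectation is at most $E_\xi e^{\alpha(\xi,\Gamma\xi)}=\det(1-2\alpha\Gamma)^{-1/2}$. Finally, $(1-y)^{-1/2}\leq e^y$ for $0\leq y\leq\frac12$. \qed

We now take $\ell=\lceil\beta\rceil$ and $L\in2\ell\mathbb N$. Call a block \emph{small} if $|c_B|\leq\delta$. Call a pair of adjacent blocks \emph{steep} if $|c_B-c_{B'}|>2\delta$.

\head{Proposition 5.3.} \emph{Let $m$ be regular and $0<\delta<M(\infty,m)$. There is $c>0$ such that the following holds for all large $\beta$ and all $L\geq L_0(\beta)$, with $z=2e^{-c\beta}$. Any $r$ given blocks are all small with probability at most $z^r$, and any $r$ given pairs are all steep with probability at most $z^r$.}

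\pf \textbf{Step 1: steep pairs.} Write $c_B-c_{B'}$ as an average of sums of $\ell$ increments. By the Cauchy--Schwarz inequality, for any function $f$ in place of $\omega$,
\[
\sum_{B,B'\text{ adjacent}}(c_B-c_{B'})^2\leq C_1\beta^{-1}\ell^{2-d}(f,Df)\leq C_1\beta^{-1}(f,Df).
\]
Let $\mathcal R$ map $f$ to the vector of the $r$ given differences. Then $\|\Gamma\|\leq C_1/\beta$ and $\Tr\Gamma\leq rC_1/\beta$. Lemma 5.2 with $\alpha=\beta/(4C_1)$ bounds the probability in question by $\exp\{r/2-r\delta^2\beta/C_1\}$.

\smallskip
\textbf{Step 2: fluctuations on intermediate scales.} Fix $\delta<\delta_1<\delta_2<M(\infty,m)$ and put $\eta=\delta_1-\delta$. Let the operator $A$ of (5.1) act on $\mathcal H$ at each time. Let $\Pi$ be the orthogonal projection onto the functions which are constant on each set $B\times S_\beta$. We apply Lemma 5.2 to $\mathcal R=A-\Pi$.

By the Poincar\'e inequality, $\|(1-A)f\|^2\leq Cn^2(f,Df)$ and $\|(1-\Pi)f\|^2\leq C\beta^2(f,Df)$. Hence $\|\Gamma\|\leq C_2\beta^2$ for $\beta\geq n$, with $C_2$ depending only on $d,m,J$. Moreover,
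\[
\Tr\Gamma=\sum_{(p,\nu)\neq0}\frac{\|\mathcal Re_{p,\nu}\|^2}{m\nu^2+E_p}.
\]
The terms with $\nu=0$ are at most $\min\{C_2\beta^2,4/E_p\}$. For $\nu\neq0$ we have $\Pi e_{p,\nu}=0$, so $\|\mathcal Re_{p,\nu}\|=|\hat A(p)|$, where $\hat A$ is the Fourier multiplier of $A$. The sum $\sum_{\nu\neq0}(m\nu^2+E_p)^{-1}$ is continuous in $p$ and is at most $\beta/(2\sqrt{mE_p})$. Therefore
\begin{equation}
\limsup_{L\to\infty}\frac{\Tr\Gamma}{\beta L^d}\leq\int_{[-\pi,\pi]^d}\Big[\frac{|\hat A(p)|^2}{2\sqrt{mE_p}}+\frac1\beta\min\Big\{C_2\beta^2,\frac4{E_p}\Big\}\Big]\frac{dp}{(2\pi)^d}. \tag{5.7}
\end{equation}

Since $d\geq2$, the function $E_p^{-1/2}$ is integrable. Also $|\hat A|\leq1$, and $\hat A\to0$ almost everywhere as $n\to\infty$. We fix $n$ so that the first term contributes less than $\eta^2/8$. The second contributes $O(\beta^{-1}\log\beta)$. Thus $\Tr\Gamma\leq\eta^2\beta L^d/4$ for large $\beta$ and $L\geq L_0(\beta)$. Lemma 5.2 with $\alpha=1/(4C_2\beta^2)$ gives
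\begin{equation}
\mathbb P\big(\|(A-\Pi)\omega\|^2\geq\eta^2\beta L^d\big)\leq\exp\Big\{-\frac{\eta^2L^d}{8C_2\beta}\Big\}. \tag{5.8}
\end{equation}

\textbf{Step 3: local order.} Take $\gamma$ from Proposition 5.1, for this $n$ and with $\delta_2$ in place of $\delta$. Put $H'=H_L+\gamma Q$. For $\beta\geq1$,
\[
\Tr e^{-\beta H'}\leq e^{-(\beta-1)\mathcal E(H')}\Tr e^{-H'}\leq e^{-\beta\mathcal E(H')+CL^d},
\]
with $C$ independent of $\beta$ and $L$. Since $\Tr e^{-\beta H_L}\geq e^{-\beta\mathcal E(H_L)}$, we get
\[
\av{e^{-\gamma\|A\omega\|^2}}=\frac{\Tr e^{-\beta H'}}{\Tr e^{-\beta H_L}}\leq e^{-(\gamma\delta_2^2\beta-C)L^d}.
\]
For large $\beta$, Markov's inequality yields
\begin{equation}
\mathbb P\big(\|A\omega\|^2\leq\delta_1^2\beta L^d\big)\leq e^{-(\gamma(\delta_2^2-\delta_1^2)\beta-C)L^d}\leq e^{-L^d}. \tag{5.9}
\end{equation}

\textbf{Step 4: small blocks.} If all blocks are small, then $\|\Pi\omega\|^2\leq\delta^2\beta L^d$. By the triangle inequality one of the events in (5.8) and (5.9) then occurs. So all blocks are small with probability at most $2e^{-cL^d/\beta}$. Insert this in (5.6) and use $\ell^d/\beta\geq\beta$. \qed

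\subsection{Proof of Main Theorem II}

Let $m$ be regular. In view of (4.5), to prove (2.5) it suffices to show that
\[
\liminf_{\beta\to\infty}M(\beta,m)\geq\delta\qquad\text{whenever}\quad0<\delta<M(\infty,m).
\]
Below, $o(1)$ tends to zero as $\beta\to\infty$, uniformly in $L\geq L_0(\beta)$.

Call a pair of adjacent blocks \emph{bad} if their averages have opposite signs. A bad pair is steep or contains a small block. Suppose that $r$ given pairs are all bad. Then at least $r/2$ of them are steep, or at least $r/(4d)$ of the at most $2r$ blocks involved are small. By Proposition 5.3 this has probability at most
\[
2^rz^{r/2}+4^rz^{r/(4d)}\leq\zeta^r,\qquad\zeta:=8z^{1/(4d)}=o(1).
\]

Let $B,B'$ lie in one two-dimensional coordinate plane of the torus of blocks, and let $c_Bc_{B'}<0$. The edges dual to the bad pairs of that plane then contain a circuit which surrounds $B$, surrounds $B'$, or winds around the torus. In each case a circuit of length $r$ passes within distance $Cr$ of $B$ or $B'$, in block units. So there are at most $Cr^23^r$ such circuits, and
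\[
\mathbb P(c_Bc_{B'}<0)\leq C\sum_{r\geq1}r^2(3\zeta)^r=o(1).
\]
Any two blocks are joined by at most $d$ steps of this kind, and a given block is small with probability $o(1)$. Hence $\mathbb P(c_Bc_{B'}\leq\delta^2)=o(1)$ for all $B,B'$. By Jensen's inequality and Lemma 4.2, $\av{c_B^4}\leq C$. Therefore $\av{c_Bc_{B'}}\geq\delta^2-o(1)$, and the average $\bar c$ of all centroids satisfies $\av{\bar c^2}\geq\delta^2-o(1)$.

The law of $\bar c$ is even and $y\mapsto\cosh\sqrt y$ is convex. So the partition functions of the torus obey
\[
\frac{Z_{\mathbb T_L}(h)}{Z_{\mathbb T_L}(0)}=\av{\cosh(\beta hL^d\bar c)}\geq\cosh\big(\beta hL^d\av{\bar c^2}^{1/2}\big).
\]
Switch on gradually the $O(L^{d-1})$ bonds which turn a cube into the torus. By (3.2) and Lemma 4.2, this changes the logarithm of the partition function by $O(\beta L^{d-1})$ for $0\leq h\leq1$. Letting $L\to\infty$, we obtain
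\[
\Psi(h)-\Psi(0)\geq\beta h\,(\delta-o(1)),
\]
where $o(1)$ does not depend on $h$. By (4.4), $M(\beta,m)\geq\delta-o(1)$. This proves (2.5).

If $m<m_*$, then $M(\beta,m)\leq M(\infty,m)=0$ for all $\beta$, and Lemma 4.3 gives (i). If $m>m_*$, choose a regular $m'\in(m_*,m)$. By (4.5) and (2.5), $M(\beta,m)\geq M(\beta,m')>0$ for all large $\beta$. This gives (ii), and also $\limsup_{\beta\to\infty}m_c(\beta)\leq m_*$. The reverse inequality is (2.4). \qed

\section{Integration by parts in the odd variable and the Curie temperature}

In this section $V(q)=\lambda q^4-aq^2$. The first result complements (4.3). Its constant does not depend on the volume or on the distance to the critical point.

\subsection{An upper bound on the mass derivative}

\head{Proposition 6.1.} \emph{Let $a,h\geq0$, $(2a+\hat J)\beta^2\leq8m$ and $3\lambda\beta^3\leq8m^2$. For the measure} (3.1)\emph{, in any finite $\Lambda\ni0$ and for any even $N\geq4$,}
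\begin{equation}
0\leq m\frac{\partial\av{c_0}}{\partial m}\leq\frac{12\lambda\beta}{m}\,\frac{\partial\av{c_0}}{\partial a}. \tag{6.1}
\end{equation}

\pf We use the folded variables (4.1), indexed by $i=(k,s)$ with $1\leq s\leq N/2$. The part of (4.2) which depends on $u$ is
\[
\varepsilon\sum_iu_i(\mathcal Lu)_i+2\lambda\varepsilon\sum_i(6t_i^2u_i^2+u_i^4),\qquad\mathcal L=\mathcal L_0-2a-J .
\]
Here $J$ acts on the site index, and $(\mathcal L_0u)_s=m\varepsilon^{-2}(2u_s-u_{s-1}-u_{s+1})$ with the conventions $u_0=-u_1$ and $u_{N/2+1}=-u_{N/2}$.

\smallskip
\textbf{Step 1: the Green function.} Put $\tau_s=(s-\frac12)\varepsilon$ and $\varphi_s=\tau_s(1-2\tau_s/\beta)$, so that $\varphi_s\leq\beta/8$ and $\varphi_1\leq\varepsilon/2$. The matrix $G^0=(2\varepsilon\mathcal L_0)^{-1}$ is
\[
G^0_{ss'}=\frac1{2m}\min\{\tau_s,\tau_{s'}\}\Big(1-\frac2\beta\max\{\tau_s,\tau_{s'}\}\Big),\qquad0\leq G^0_{ss'}\leq\frac{\varphi_s}{2m}\leq\frac{\beta}{16m}.
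\]
Expand $G=(2\varepsilon\mathcal L)^{-1}$ in powers of $2\varepsilon(2a+J)G^0$. All terms have nonnegative entries. After summation over a site and a time index, each further factor contributes at most
\[
2\varepsilon(2a+\hat J)\cdot\frac N2\cdot\frac\beta{16m}\leq\frac12 .
\]
Hence $G$ exists and is symmetric, and
\begin{equation}
G_{(k,s),(j,s')}\geq0,\qquad\sum_kG_{(k,s),(j,s')}\leq\frac{\varphi_s}{m}. \tag{6.2}
\end{equation}

\textbf{Step 2: integration by parts.} Given $t$, the variables $u$ form a ferromagnet which depends on $t$ only through $r=|t|$. By (3.2), $g_{ii'}(r):=E[u_iu_{i'}\,|\,t]$ is nonnegative and nonincreasing in $r$. The identity $E[u_{i'}\,\partial S/\partial u_i\,|\,t]=\delta_{ii'}$ gives
\begin{equation}
g_{ii'}=G_{ii'}-2\varepsilon\sum_lG_{il}\big(12\lambda\,t_l^2\,g_{li'}+4\lambda\,E[u_l^3u_{i'}\,|\,t]\big). \tag{6.3}
\end{equation}
The subtracted terms are nonnegative, so $g_{ii'}\leq G_{ii'}$. Consequently $r_l^2(G_{li}-g_{li}(r))$ is nondecreasing in $r$. By (3.4) and (3.5),
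\[
\Cov(c_0,t_l^2g_{li})\leq G_{li}\Cov(c_0,t_l^2),\qquad\Cov(c_0,u_l^3u_i)\leq0 .
\]
Now take the covariance of (6.3), for $i'=i$, with $c_0$. Since $c_0$ is a function of $t$, we obtain
\begin{equation}
0\leq-\Cov(c_0,u_i^2)\leq24\lambda\varepsilon\sum_lG_{il}^2\Cov(c_0,t_l^2). \tag{6.4}
\end{equation}

\textbf{Step 3: closing the estimate.} Put
\[
X=\sum_k\Cov(c_0,x_{k,s}^2),\qquad\Theta_s=-\sum_k\Cov(c_0,u_{k,s}^2),\qquad\Theta=\max_s\Theta_s .
\]
By rotation invariance $X$ does not depend on $s$, and $\partial_a\av{c_0}=\beta X\geq0$. Since $x_{k,s}^2+x_{k,1-s}^2=2t_{k,s}^2+2u_{k,s}^2$, we have
\[
\sum_k\Cov(c_0,t_{k,s}^2)=X+\Theta_s,
\]
and each summand on the left is nonnegative by (3.4). Summing (6.4) over the site index and using (6.2), we get
\[
\Theta_s\leq\frac{12\lambda\beta\varphi_s^2}{m^2}(X+\Theta).
\]
The prefactor is at most $3\lambda\beta^3/(16m^2)\leq\frac12$, so $\Theta\leq X$. For $s=1$ this gives $\Theta_1\leq6\lambda\beta\varepsilon^2X/m^2$. By (4.3),
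\[
m\,\partial_m\av{c_0}=\frac{2m\beta}{\varepsilon^2}\Theta_1\leq\frac{12\lambda\beta^2}{m}X,
\]
which is (6.1). \qed

\subsection{Proof of Main Theorem III}

Let $m\geq m_0(4\beta_{cl})$. In Steps 1 and 2 we take $\beta\leq4\beta_{cl}$. Proposition 6.1 then applies to all masses $m'\geq m$ and all values $a'\in[0,a]$ of the well parameter.

\smallskip
\textbf{Step 1: monotonicity in $\beta$.} The substitution $x=\beta^{-1/4}y$ in (3.1), at fixed $N$ and $\lambda$, shows that
\begin{equation}
\beta^{1/4}\av{c_0}_{\beta;\,m,a,J,h}=\av{c_0}_{1;\,\beta^{-3/2}m,\ \beta^{1/2}a,\ \beta^{1/2}J,\ \beta^{3/4}h}. \tag{6.5}
\end{equation}
The derivatives of $\av{c_0}$ in $J$ and $h$ are nonnegative by (3.2). Hence, by (6.1) and $m\geq36\lambda\beta/a$,
\[
\beta^{3/4}\partial_\beta\big(\beta^{1/4}\av{c_0}\big)\geq\Big(\frac a2\partial_a-\frac32m\partial_m\Big)\av{c_0}\geq\Big(\frac a2-\frac{18\lambda\beta}m\Big)\partial_a\av{c_0}\geq0.
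\]
Passing to the limits, we see that $\beta^{1/4}M(\beta,m)$ is nondecreasing on $(0,4\beta_{cl}]$. For $m=\infty$ the same holds for all $\beta$, by (6.5) and (3.2) alone.

\smallskip
\textbf{Step 2: comparison with a classical crystal.} For $m'\geq m$ put
\[
a(m')=a-12\lambda\beta\Big(\frac1m-\frac1{m'}\Big)\in[0,a].
\]
By (6.1), $\av{c_0}$ is nonincreasing along the curve $m'\mapsto(m',a(m'))$. So the polarization of the quantum crystal is at least that of the classical crystal with well parameter $a-12\lambda\beta/m$. Applying (6.5) and (3.2) to the latter, we get
\begin{equation}
\beta^{1/4}M(\beta,m)\geq\tilde\beta^{1/4}M(\tilde\beta,\infty),\qquad\tilde\beta=\beta\Big(1-\frac{12\lambda\beta}{am}\Big)^2. \tag{6.6}
\end{equation}
Let $\eta=96\lambda\beta_{cl}/(am)$, so that $\eta\leq\frac23$. For $\beta=(1+\eta)\beta_{cl}\leq2\beta_{cl}$ we have
\[
\tilde\beta\geq\beta_{cl}(1+\eta)(1-\eta/2)>\beta_{cl},
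\]
and hence $M(\beta,m)>0$.

\smallskip
\textbf{Step 3: all lower temperatures.} Define $\beta_c(m)=\inf\{\beta:M(\beta,m)>0\}$. By (4.5) it is nonincreasing in $m$ and at least $\beta_{cl}$. Step 2 gives the upper bound in (2.7).

By Step 1, $M(\beta,m)>0$ on $(\beta_c(m),4\beta_{cl}]$. This interval contains $(\beta_c(m),2\beta_c(m)]$. Every $\beta>\beta_c(m)$ is obtained from a point of the latter interval by repeated doubling, so $M(\beta,m)>0$ by (4.5). Lemma 4.3 completes the proof. \qed

\end{document}
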